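\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\R}{\mathbf{R}}

\begin{document}

\title{A short construction of Feynman measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Borcherds's theorem that a cut local propagator
determines a canonical orbit of Feynman measures. The measures are built by
Taylor subtraction, and a single estimate shows that they are smooth on the
diagonal. No regularization, Bernstein--Sato polynomials or power counting are
used. The existence statement is false as originally printed. We prove it under
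two conditions on the propagator, which hold for all translation invariant
propagators and for those of Hadamard form on globally hyperbolic spacetimes,
and we show that neither condition can be omitted.
\end{abstract}

\section{Introduction}

The main result of Borcherds's paper \cite{B} has two halves: a cut local
propagator has a Feynman measure (Theorem 21 there), and any two such measures
differ by a renormalization (Theorem 15 there). They are theorems
\ref{existence} and \ref{orbit} below. Existence is the difficult half, and is
the one we simplify. Its proof occupies sections \ref{secgauss} and
\ref{secexist}.

The existence theorem cannot be proved exactly as printed, because it has
counterexamples. We add two hypotheses, tameness and finite speed, and remove
the hypothesis that the propagator is built from polynomials. Section
\ref{secwithout} shows that the printed statement remains false if only one of
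the two is added. We do not claim that they are necessary for every individual
propagator. We begin with the definitions.

\begin{definition}
A spacetime is a metrizable smooth manifold $M$ with a closed partial order
$\leqslant$.
\end{definition}

Antisymmetry is not listed in \cite{B}, but is used in the proof of Theorem 15
there. Without it the Gaussian condition below can be empty.

Fix a nowhere vanishing density on $M$ and a super vector bundle $\Phi$ of
finite rank. We suppress the signs caused by odd fields. A \emph{composite
field} is a complex section of the symmetric algebra $SJ\Phi$ of \cite{B}.
Locally it is a polynomial, with smooth coefficients, in symbols
$\varphi_\alpha$ that stand for the components of the field and their
derivatives. We write $V$ for the space of compactly supported composite
fields. The \emph{diagonal} of $M^n$ is the set of points $(x,\ldots,x)$. A
distribution on $M^n$ is \emph{smooth on the diagonal} if every covector
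$(p_1,\ldots,p_n)$ of its wave front set at such a point has $\sum p_i=0$.

\begin{definition}
A propagator is a distribution $\Delta(x,y)$ on $M^2$ with values in the
bilinear forms on $\Phi_x\times\Phi_y$. It is local if it equals its transpose
$\Delta^t$ on the open set of incomparable pairs. It is cut if it is smooth on
the diagonal and there are closed convex cones $C_x\subset T_x^*M$, containing
no lines, such that
\[ \WF_{(x,y)}(\Delta)\subset(-C_x\setminus0)\times(C_y\setminus0). \]
\end{definition}

We read the inequalities in \cite[Definition 7]{B} as strict, as is done in
section 5 of that paper, since otherwise the products below need not exist.
That definition also has a clause about powers and logarithms of polynomials,
which we need only in sections \ref{secwith} and \ref{secwithout}.

From now on $\Delta$ is cut and local. Its \emph{Feynman propagator} $\Delta^F$
is the symmetric distribution on the complement of the diagonal that equals
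$\Delta$ where $x\nleqslant y$ and $\Delta^t$ where $y\nleqslant x$.

Place composite fields $a_1,\ldots,a_n$ at points $x_1,\ldots,x_n$. The
operator that joins the points $i$ and $j$ by a line is
\[ \Delta_{ij}=\sum_{\alpha,\beta}\Delta(\varphi_\alpha,\varphi_\beta)(x_i,x_j)\,
   \partial_{i\alpha}\partial_{j\beta}, \]
where $\partial_{i\alpha}$ differentiates $a_i$ with respect to
$\varphi_\alpha$. We define $\Delta^F_{ij}$ in the same way.

\begin{definition}\label{measure}
A Feynman measure for $\Delta$ assigns to composite fields $a_1,\ldots,a_n$ a
distribution $\omega_n(a_1,\ldots,a_n)$ on $M^n$, symmetrically, and linearly
over smooth functions in each argument, subject to three conditions.
\begin{itemize}
\item These distributions are smooth on the diagonal.
\item The function $g=\omega_1(1)$ vanishes nowhere.
\item (Gaussian condition.) Let $\{1,\ldots,n\}=I\sqcup J$ with $I$ and $J$
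nonempty. On the open set where $x_i\nleqslant x_j$ for all $i\in I$ and
$j\in J$, $\omega_n$ is equal to
\begin{equation}\label{G}
 G_I=(\omega_I\otimes\omega_J)\circ\exp\sum_{i\in I,\ j\in J}\Delta_{ij}.
\end{equation}
Here $\omega_I$ is $\omega_{|I|}$ in the variables indexed by $I$.
\end{itemize}
\end{definition}

Integrating over $M^n$ and putting $\omega_0=1$ gives a linear form $\omega$ on
the symmetric algebra $SV$. This is \cite[Definition 9]{B} with the formal
symbol $e^{iL_F}$ left out: expanding the exponential in (\ref{G}) gives the
finite sum written there as $\sum\omega(A')\Delta(A'',B'')\omega(B')$.

Our two hypotheses concern only a neighborhood of the diagonal.

\begin{definition}\label{speed}
$\Delta$ has finite speed if every point of $M$ has a chart, and a closed convex
cone $K$ containing no lines, such that $\Delta^F(x,y)=\Delta(x,y)$ on the set
of pairs in the chart with $y-x\notin K$.
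\end{definition}

\begin{definition}
Let $(x,h)\in\R^d\times\R^e$ be coordinates centered at a point $o$ of a
submanifold $Y=\{h=0\}$, and put $u_\lambda(x,h)=u(x,\lambda h)$. A distribution
$u$ is tame at $o$ if there are a neighborhood $U$ of $o$ and an integer $m$
such that for every $k$
\begin{equation}\label{T}
 \bigl|\langle u_\lambda,fe^{-i(\xi x+\eta h)}\rangle\bigr|
 \leqslant C_k\lambda^{-m}(1+|\xi|)^{-k}
 \qquad(|\eta|\leqslant|\xi|,\ 0<\lambda\leqslant1),
\end{equation}
uniformly for $f$ in any bounded subset of $C_c^\infty(U)$. A distribution on
$M^n$ is tame if it is tame at each point of the diagonal $Y$.
\end{definition}

For $\lambda=1$ the estimate follows from smoothness on the diagonal. Tameness
says that magnifying the normal directions costs only a fixed power of
$\lambda$.

The construction goes as follows. The distributions $G_I$ exist on the whole of
$M^n$. Off the diagonal the Gaussian condition forces
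$\omega_n=\sum\chi_IG_I$ locally, where the cutoffs $\chi_I$ are homogeneous of
degree $0$. Since $G_I$ has finite order, $\chi_IG_I$ can be applied to any test
function once a Taylor polynomial has been subtracted from it. This defines
$\omega_n$, and we only have to check that it is again tame.

Borcherds proceeds differently. He regularizes the propagator, continues the
amplitudes analytically by Bernstein's theorem, and removes the poles by a
meromorphic renormalization. His argument does not verify that the regularized
measure is smooth on the diagonal, and this is the condition that fails in our
counterexamples. Herscovich's memoir \cite{He} gives full proofs of versions of
both theorems, and also adds hypotheses; we have not compared his with ours.
Dang \cite{D3} carries out an analytic regularization on convex analytic
spacetimes, using resolution of singularities.

The induction we use is that of Epstein and Glaser \cite{EG}, with the
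partition of unity of Popineau and Stora \cite{PS}. The closest earlier work is
its adaptation to curved spacetimes by Brunetti and Fredenhagen \cite{BF} and
by Dang \cite{D1,D2}. Tameness is essentially their condition of finite
microlocal scaling degree, with the degree forgotten. Lemma \ref{calculus} has
counterparts in their work, and lemma \ref{extension} is a special case of their
extension theorems, which also decompose into scales. What we contribute is the
removal of most of the machinery, in three places.
\begin{itemize}
\item Their induction carries a bound for the wave front set on all of $M^n$.
Ours records nothing off the diagonal (lemmas \ref{transversal} and
\ref{offdiagonal}).
\item They also follow cones that control the rescaled distributions. Lemma
\ref{criterion} shows that the ordinary wave front set already does this.
\item They extend distributions given only off the diagonal, with cases
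depending on the degree. We extend only cutoffs of distributions that already
exist across it, which takes one formula and one estimate.
\end{itemize}
The price is that we get no sharp bound on the order of the counterterms; the
theorem does not ask for one. The existence proof quotes only the standard rules
for products and pullbacks of distributions \cite{Ho,BDH}. We do not revisit
the passage from a Feynman measure to a quantum field theory in \cite{B}.

\section{The Gaussian condition}\label{secgauss}

We show that the Gaussian condition makes sense, and that it amounts to
prescribing $\omega_n$ off the diagonal.

Given finitely many distributions and a point, choose for each of them either
zero or a covector of its wave front set at the point. We call the
distributions \emph{transversal} there if the chosen covectors can add up to
zero only when all of them are zero. This is an open condition. Transversal
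distributions can be multiplied in any order and grouping, and the wave front
set of the product consists of such sums \cite[Theorem 8.2.10]{Ho}. By a
\emph{line from $i$ to $j$} we mean a component of a derivative of
$\Delta(x_i,x_j)$.

\begin{lemma}\label{transversal}
Let $x\in M^n$, and let $B_1,\ldots,B_r$ be a partition of $\{1,\ldots,n\}$ such
that $x_i$ is constant on each block. Take one distribution in the variables of
each block, smooth on its diagonal, and finitely many lines, each running from
a block $B_a$ to a block $B_b$ with $a<b$. These are transversal at $x$.
\end{lemma}

\begin{proof}
Choose covectors with sum zero. If some line has a nonzero covector, take the
first block met by such a line, located at $z\in M$ say, and add up all the
components belonging to this block. The distribution of the block contributes
zero. The lines contribute a nonempty sum of elements of $-C_z\setminus0$,
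which is not zero. This is a contradiction, so all lines have covector zero.
The other factors involve disjoint sets of variables, so their covectors vanish
too.
\end{proof}

\begin{lemma}\label{offdiagonal}
Let $n\geqslant2$, and suppose that $\omega_1,\ldots,\omega_{n-1}$ satisfy
definition \ref{measure}. Then the factors of each term of $G_I$ are transversal
everywhere on $M^n$. There is a symmetric $\omega_n^\circ$, defined off the
diagonal, that equals $G_I$ near any point $x$ such that
\begin{equation}\label{sep}
 x_i\neq x_j\ \text{ and }\ \Delta^F=\Delta\text{ near }(x_i,x_j)
 \qquad\text{for all }i\in I,\ j\in J.
\end{equation}
The Gaussian condition in degree $n$ holds if and only if
$\omega_n=\omega_n^\circ$ off the diagonal.
\end{lemma}

\begin{proof}
For a partition $\pi$ put
\[ \omega_\pi=\Bigl(\bigotimes_{B\in\pi}\omega_B\Bigr)\circ\exp\sum\Delta^F_{ij}, \]
where the sum is over the pairs $i<j$ in different blocks. Let $\pi(x)$ be the
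partition in which $i$ and $j$ share a block exactly when $x_i=x_j$. We prove
the lemma by induction on $n$, together with the formula
$\omega_n^\circ=\omega_{\pi(x)}$ near $x$. So we may assume that
\begin{equation}\label{cluster}
 \omega_k=\omega_{\pi(x)}\quad\text{near each }x\in M^k,\qquad k<n,
\end{equation}
as this is a tautology when $x$ is on the diagonal.

Since $\leqslant$ is a partial order, we can list the blocks of $\pi(x)$ so that
$x_i\nleqslant x_j$ whenever the block of $i$ precedes that of $j$. For such
pairs $\Delta^F_{ij}=\Delta_{ij}$ near $x$. So if $x\in M^n$ is off the
diagonal, $\omega_{\pi(x)}$ is defined near $x$ by lemma \ref{transversal}. If
$y$ is close to $x$ then $\pi(y)$ refines $\pi(x)$, and substituting
(\ref{cluster}) for each $\omega_B$ gives $\omega_{\pi(x)}=\omega_{\pi(y)}$ near
$y$. These local expressions therefore patch together to give
$\omega_n^\circ$.

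Now let $x\in M^n$ be arbitrary. Substitute (\ref{cluster}) for $\omega_I$ and
$\omega_J$ in (\ref{G}), list the blocks of each as above, and put those of $I$
before those of $J$. Lemma \ref{transversal} applies to every term, which gives
the transversality. If (\ref{sep}) holds, the resulting expression is
$\omega_{\pi(x)}$. Finally, the open sets in the Gaussian condition consist of
points satisfying (\ref{sep}), and they cover the complement of the diagonal
because we can take $I$ to be the first block of $\pi(x)$.
\end{proof}

\section{The ultraviolet group}\label{secuv}

We show that the Feynman measures for $\Delta$, if there are any, form a single
orbit. This needs neither tameness nor finite speed, and is not used in the
proof of existence. The argument is the usual one \cite{PS,B}, with some care
over derivatives.

A composite field $a$ can be evaluated on a smooth section $\phi$ of the dual of
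$\Phi$, giving a function $a(\phi)$. (For odd fields we allow $\phi$ to have
Grassmann coefficients.) The \emph{shift} $a^\phi$ is defined by
$a^\phi(\psi)=a(\phi+\psi)$, and is extended multiplicatively to $SV$.

\begin{definition}
A renormalization is a linear map of $SV$ of the form
\[ \rho(a_1\cdots a_n)=\sum_\pi\prod_{B\in\pi}\rho_{|B|}\bigl((a_i)_{i\in B}\bigr), \]
summed over partitions, where the $\rho_n:V^n\to V$ are symmetric multilinear
differential operators commuting with shifts, and $\rho_1$ has an inverse of the
same kind. Renormalizations form the ultraviolet group.
\end{definition}

In the language of \cite{B}, the formula says that $\rho$ preserves the
coproduct, and commuting with shifts says that it preserves the coaction. The
order of $\rho_n$ need only be locally bounded on each subbundle of finite rank.

\begin{lemma}\label{acts}
If $\omega$ is a Feynman measure for $\Delta$ and $\rho$ is a renormalization,
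then $\omega\rho$ is a Feynman measure for $\Delta$.
\end{lemma}

\begin{proof}
Each term of $(\omega\rho)_n$ comes from some $\omega_k$ by pushing forward
along a partial diagonal $M^k\to M^n$ and applying a differential operator. Both
steps preserve smoothness on the diagonal. The functions are the shift invariant
elements of $V$, so $\rho_1$ acts on them as an invertible scalar differential
operator. This must be multiplication by a nowhere vanishing function, which
gives the second condition.

We check the Gaussian condition by induction on the degree, so that lemma
\ref{offdiagonal} applies to $\omega\rho$. Write $G_\omega(A,B)$ for the
integral of (\ref{G}) on $A,B\in SV$. If we replace $\Delta$ in (\ref{G}) by a
smooth kernel $D$, this becomes
$\sum_r\langle T_A^{r}\otimes T_B^{r},D^{\otimes r}\rangle/r!$, where $T_A^{r}$
is the $r$th derivative at $0$ of $\phi\mapsto\omega(A^\phi)$. As $\rho$
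commutes with shifts, we get
\[ G_{\omega\rho}(A,B)=G_\omega(\rho A,\rho B) \]
for smooth kernels. The same follows for $\Delta$, because it is a limit of
smooth kernels in H\"ormander's space $\mathcal D'_{\WF(\Delta)}$
\cite[Theorem 8.2.3]{Ho} and transversal products are sequentially continuous on
such spaces \cite{BDH}. If no point of the support of $A$ is $\leqslant$ a point
of the support of $B$, the supports are disjoint, so
$\rho(AB)=\rho(A)\rho(B)$. Since $\rho$ does not enlarge supports,
$\omega\rho(AB)=G_\omega(\rho A,\rho B)=G_{\omega\rho}(A,B)$.
\end{proof}

\begin{theorem}\label{orbit}
Let $\omega$ and $\omega'$ be Feynman measures for a cut local propagator. There
is exactly one renormalization $\rho$ such that $\omega'=\omega\rho$ and, for
all $n$ and all smooth functions $f$,
\begin{equation}\label{N}
 \omega\bigl(f\rho_n(a_1,\ldots,a_n)\bigr)
 =\frac1n\sum_i\omega\bigl(\rho_n(a_1,\ldots,fa_i,\ldots,a_n)\bigr).
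\end{equation}
\end{theorem}

\begin{proof}
We solve for the $\rho_n$ in turn. In degree $n$ the equation
$\omega'=\omega\rho$ reads $\omega(\rho_nA)=z_n(A)$. Here $z_1=\omega_1'$, and
for $n>1$, $z_n$ is the degree $n$ part of $\omega'-\omega\tilde\rho$, where
$\tilde\rho$ has components $\rho_1,\ldots,\rho_{n-1},0,0,\ldots$. The measures
$\omega'$ and $\omega\tilde\rho$ agree in lower degrees, so $z_n$ is supported
on the diagonal by lemmas \ref{acts} and \ref{offdiagonal}. Locally its
components are therefore finite sums $\sum c_\alpha(x)\partial^\alpha\delta(h)$,
and smoothness on the diagonal makes the $c_\alpha$ smooth
\cite[Theorems 2.3.5 and 8.2.12]{Ho}. So there is a differential operator
$r_n:V^n\to C_c^\infty(M)$ with
\[ \int f\,r_n(a_1,\ldots,a_n)=\frac1n\sum_iz_n(a_1\cdots(fa_i)\cdots a_n). \]
The equation $\omega(\rho_nA)=z_n(A)$ and (\ref{N}) together say that the
functions $\omega_1(\rho_nA)$ and $r_n(A)$ are equal.

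Define a bundle map $\sigma:V\to V$ by $\sigma(a)(\phi)=\omega_1(a^\phi)$. It
commutes with shifts, and is invertible because $\sigma(a)$ is $ga$ plus terms
of lower degree. An operator $\rho_n$ commutes with shifts and satisfies our
requirement if and only if $\sigma(\rho_nA)(\phi)=r_n(A^\phi)$ for all $\phi$.
This defines $\rho_n$ uniquely. For $n=1$ it gives $\rho_1=\sigma^{-1}\sigma'$,
where $\sigma'$ is formed from $\omega'$, so $\rho_1$ is invertible.
\end{proof}

This is the sense in which the action is simply transitive. Condition (\ref{N})
only fixes an ambiguity by total derivatives, and is automatic when the $\rho_n$
are multilinear over smooth functions, as they are in \cite[Lemma 14]{B}. Both
the derivatives and the normalization are needed. For example, take $M=\R$ with
no fields, $\omega(f_1\cdots f_n)=\prod\int f_i$, $\rho_1=1$, and $\rho_n=0$ for
$n>2$. Then $\rho_2(f_1,f_2)=f_1'f_2'$ gives a measure that cannot be reached
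without derivatives, while $\rho_2(f_1,f_2)=(f_1f_2)'$ fixes $\omega$.

\section{Existence of Feynman measures}\label{secexist}

We show that tameness survives the two operations in the construction, which are
multiplying transversal distributions and cutting off by a homogeneous function.
Theorem \ref{existence} then follows by induction.

Let $S$ be a set of distributions that is bounded near $o$. We define
$\WF_o(S)$ as for one distribution, but with uniform estimates. Thus a nonzero
covector lies outside it if, for some neighborhood $U$ of $o$, the transforms
$\widehat{fu}$ decrease rapidly in a conic neighborhood of the covector,
uniformly for $u\in S$ and $f$ in any bounded subset of $C_c^\infty(U)$. The
usual rules \cite[Theorems 8.2.4 and 8.2.10]{Ho} hold for such sets \cite{BDH}:
\begin{itemize}
\item If $\WF_o(S)$ and $-\WF_o(S')$ are disjoint, the products $uu'$ form a set
bounded near $o$, with wave front set in $(\WF_o(S)\cup0)+(\WF_o(S')\cup0)$.
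\item Let $\kappa_\lambda$, $0\leqslant\lambda\leqslant1$, be a smooth family of
maps taking $o'$ to $o$, whose transposed derivatives $d\kappa_\lambda^t$ at
$o'$ kill no element of $\WF_o(S)$. Then the pullbacks $\kappa_\lambda^*u$ form
a set bounded near $o'$, with wave front set in
$\bigcup_\lambda d\kappa_\lambda^t\WF_o(S)$.
\end{itemize}
Put $S_m(u)=\{\lambda^mu_\lambda:0<\lambda\leqslant1\}$. For large $m$ this is
bounded near $o$, because $u$ has finite order there.

\begin{lemma}\label{criterion}
The following are equivalent.
\begin{itemize}
\item[(a)] $u$ is tame at $o$.
\item[(b)] For large $m$, $\WF_o(S_m(u))$ contains no covector $(\xi,0)$.
\item[(c)] For large $m$, $\WF_o(S_m(u))=\WF_o(u)\subset\{\xi=0\}$.
\end{itemize}
In particular, tame distributions on $M^n$ are smooth on the diagonal.
\end{lemma}

\begin{proof}
Clearly (a) implies (b), and (c) implies (a) by compactness of the set of
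directions with $|\eta|\leqslant|\xi|$. Assume (b). For $0<\varepsilon\leqslant1$
the substitution $h\mapsto\varepsilon h$ takes $S_m(u)$ into
$\varepsilon^{-m}S_m(u)$. So if the closed cone $\WF_o(S_m(u))$ contains
$(\xi,\eta)$ it contains all the $(\xi,\varepsilon\eta)$, and (b) forces
$\xi=0$. It contains $\WF_o(u)$ because $u\in S_m(u)$.

Conversely let $(0,\eta_0)\notin\WF_o(u)$ with $\eta_0\neq0$. After multiplying
$u$ by a cutoff equal to $1$ near $o$, we may assume that $\hat u$ decreases
rapidly in a cone $W=\{\eta\in W_0,\ |\xi|<\varepsilon|\eta|\}$, where $W_0$ is
an open cone containing $\eta_0$. After subtracting a smooth function we may
assume that $\hat u$ vanishes on $W$. Then
$\widehat{u_\lambda}(\xi,\eta)=\lambda^{-e}\hat u(\xi,\eta/\lambda)$ also
vanishes on $W$, and it is bounded by $C\lambda^{-m}(1+|\xi|+|\eta|)^m$ once
$m-e$ exceeds the order of $u$. Convolving with $\hat f$ shows that
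$(0,\eta_0)\notin\WF_o(S_m(u))$.
\end{proof}

\begin{lemma}\label{calculus}
Smooth functions are tame. Tameness is preserved by sums, derivatives and
transversal products. It is preserved by pullback along a submersion $\kappa$
that maps a submanifold $Y'$ into $Y$ and is surjective on normal spaces. In
particular it does not depend on the coordinates.
\end{lemma}

\begin{proof}
Smooth functions, sums and derivatives are immediate from (\ref{T}). Products
follow from lemma \ref{criterion}(c) and the product rule. For pullbacks write
$\kappa=(\kappa',\kappa'')$ with $\kappa''(x,0)=0$. Then
$(\kappa^*u)_\lambda=\kappa_\lambda^*u_\lambda$, where
\[ \kappa_\lambda(x,h)=\bigl(\kappa'(x,\lambda h),\
   \lambda^{-1}\kappa''(x,\lambda h)\bigr) \]
is smooth down to $\lambda=0$. At the origin $d\kappa_\lambda^t$ takes
$(0,\eta)$ to $(0,(\partial_h\kappa'')^t\eta)$, which is nonzero if $\eta$ is.
So the pullback rule applies.
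\end{proof}

\begin{lemma}\label{extension}
Let $u$ be tame at $o$, and let $\chi(h)$ be smooth and homogeneous of degree $0$
on $\R^e\setminus0$. Then near $o$ the distribution $\chi u$ extends across $Y$
to a distribution $v$ that is tame at $o$.
\end{lemma}

\begin{proof}
Choose $r$ and $m$ so that on $U=\{|x|<r,\ |h|<4r\}$ the estimate (\ref{T})
holds and $u$ has order at most $m$. Let $w(h)$ be a test function on $|h|<4r$
equal to $1$ for $|h|\leqslant2r$. For a test function $E$ on
$U'=\{|x|<r,\ |h|<r\}$, let $RE$ be $E$ minus its Taylor polynomial of degree $m$
in $h$. Then $w\chi RE$ is of class $C^m$, so we can put
\[ \langle v,E\rangle=\langle u,\,w\chi\,RE\rangle. \]
If $E$ vanishes near $Y$ then $wRE=E$, so $v$ extends $\chi u$.

The function $\psi(h)=\chi(h)(w(h)-w(2h))$ is smooth and supported in
$r\leqslant|h|<4r$. We have $w\chi RE=\sum_\mu\psi(h/\mu)RE$, summed over
$\mu=1,\frac12,\frac14,\ldots$. The sum converges in $C^m$, as its tail
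$w(h/\mu)\chi RE$ has norm $O(\mu)$. Rescaling each term and using Taylor's
formula with integral remainder gives
\[ \langle v_\lambda,E\rangle=\sum_\mu\Bigl(\frac\mu\lambda\Bigr)^{e}
   \int_0^{\mu/\lambda}\frac{(\mu/\lambda-s)^m}{m!}\,
   \bigl\langle u_\mu,\ \psi(h)\,\partial_s^{m+1}E(x,sh)\bigr\rangle\,ds. \]
Take $E=fe^{-i(\xi x+\eta h)}$, with $|\eta|\leqslant|\xi|$ and $f$ in a bounded
subset of $C_c^\infty(U')$. The test function on the right vanishes for
$s\geqslant1$. For $s\leqslant1$ it is
$(1+|\eta|)^{m+1}\tilde fe^{-i(\xi x+s\eta h)}$ with $\tilde f$ in a bounded
subset of $C_c^\infty(U)$. As $|s\eta|\leqslant|\xi|$, we can apply (\ref{T}) to
it, and we get
\[ |\langle v_\lambda,E\rangle|\leqslant
   C_k\sum_\mu\Bigl(\frac\mu\lambda\Bigr)^{e+m+1}\mu^{-m}(1+|\xi|)^{m+1-k}
   \leqslant2C_k\,\lambda^{-e-m-1}(1+|\xi|)^{m+1-k}. \]
Since $k$ is arbitrary, $v$ is tame at $o$.
\end{proof}

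\begin{theorem}\label{existence}
Every tame cut local propagator of finite speed has a Feynman measure.
\end{theorem}

\begin{proof}
We construct tame $\omega_n$ by induction. Let $\omega_1(a)$ be the constant
term of $a$, so that $g=1$. For $n>1$ it is enough, by lemmas \ref{offdiagonal}
and \ref{criterion}, to find a tame symmetric extension of $\omega_n^\circ$.

Near a point $o$ of the diagonal take a chart and a cone $K$ as in definition
\ref{speed}, and put $x=x_1$ and $h=(x_2-x_1,\ldots,x_n-x_1)$. The open cones
\[ \Omega_I=\{h:x_j-x_i\notin K\text{ for all }i\in I,\ j\in J\} \]
cover the set $h\neq0$: choose one of the points $x_i$ that is maximal for the
partial order defined by $K$, and let $I$ index the points equal to it. A
partition of unity on the unit sphere gives functions $\chi_I(h)$, homogeneous of
degree $0$, supported in $\Omega_I$, and with sum $1$. Condition (\ref{sep})
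holds on $\Omega_I$, so
\[ \omega_n^\circ=\sum_I\chi_IG_I. \]
Each term of $G_I$ is a transversal product of pullbacks of tame distributions
along the projections of $M^n$ to $M^I$, $M^J$ and $M^2$. So $G_I$ is tame by
lemma \ref{calculus}. By lemma \ref{extension} each component of
$\omega_n^\circ$ has an extension near $o$ that is tame at $o$. It is then tame
at the nearby points of the diagonal, since (\ref{T}) applies to them too.

The bundle of composite fields is a direct sum of bundles of finite rank, as one
sees by splitting its filtration by degree and number of derivatives. So
$\omega_n^\circ$ is a collection of distributional sections of bundles of finite
rank over $M^n$, and these can be extended separately. For each of them we patch
the local extensions with a partition of unity. Finally we average over the
symmetric group, which preserves tameness and changes nothing off the diagonal.
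\end{proof}

By theorem \ref{orbit}, the Feynman measures of such a propagator form exactly
one orbit of the ultraviolet group.

\section{Propagators with Feynman measures}\label{secwith}

We check the two hypotheses for the usual cut local propagators, and then
compare them with the polynomial hypothesis of \cite{B}.

When $Y$ is a point there is no variable $\xi$, so every distribution is tame. By
lemma \ref{calculus}, $\Delta$ is therefore tame whenever it is, near each point
of the diagonal, a finite sum of terms
\begin{equation}\label{form}
 s(x,y)\,u(h(x,y)).
\end{equation}
Here $s$ is smooth, $u$ is any distribution on $\R^d$, and $h$ is a submersion
whose zero set is the diagonal.

\begin{example}
Curved spacetimes. On a globally hyperbolic Lorentzian manifold every local
propagator has finite speed: take a small causally convex chart, and a cone $K$
slightly wider than the light cone. A propagator of Hadamard form is locally a
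finite sum of smooth functions times boundary values of powers and logarithms of
the squared geodesic distance. It has the form (\ref{form}), with $h$ the
components of $\exp_x^{-1}y$ in an orthonormal frame, so it is tame. The metric
need only be smooth.
\end{example}

\begin{example}
Translation invariance. A translation invariant propagator on $\R^d$ is tame, by
(\ref{form}) with $h=y-x$. It also has finite speed, whatever the closed partial
order is. To see this, let $\Sigma$ be the closed semigroup of vectors $h$ with
$x\leqslant x+h$ for all $x$. If $h\neq0$ is in the support of
$\Delta-\Delta^t$, then each $x$ is comparable with $x+h$, and the direction does
not depend on $x$ because $\R^d$ is connected. So $\Delta^F=\Delta$ where
$y-x\notin\Sigma$. The rays in $\Sigma$, together with $0$, form a closed convex
cone $L$ containing no lines. If nonzero $h_k\in\Sigma$ tend to $0$ and
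$h_k/|h_k|\to v$, then $v\in L$, because positive integer multiples of the $h_k$
approximate each $tv$ with $t>0$. So near $0$ the set $\Sigma$ lies in a cone $K$
slightly wider than $L$. Thus translation invariant cut local propagators have
Feynman measures with no further hypothesis.
\end{example}

We say that $\Delta$ has \emph{polynomial type} if in local coordinates it is a
finite sum of smooth functions times boundary values of products of complex
powers and logarithms of polynomials. Each boundary value is taken from a wedge
in which its polynomials have no zeros. By a wedge we mean the set of points
$z+i\theta$ with $z$ in a real open set and $\theta$ a small element of an open
convex cone. This is how we read the remaining clause of
\cite[Definition 7]{B}. The proof of the next lemma is a standard argument for
microhyperbolic functions; compare \cite[section 8.7]{Ho}.

\begin{lemma}\label{polynomial}
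Such a boundary value is tame at $o$ if each of its polynomials $P(x,h)$ vanishes
to the same order at all points of $Y$ near $o$.
\end{lemma}

\begin{proof}
After a linear change of coordinates preserving $Y$, the cone of the wedge
contains the unit vector $\theta$ along $h_1$. Write $w$ for the coordinates
other than $h_1$. If $P$ vanishes to order $r$ along $Y$, then
$\lambda^{-r}P(x,\lambda h)$ is a polynomial in $(h_1,w,\lambda)$. For
$w=\lambda=0$ it is $P_r(\theta)h_1^r$, where
$P_r(z)=\lim_{\varepsilon\to0}\varepsilon^{-r}P(\varepsilon z)$ is the leading
form of $P$. Hurwitz's theorem, applied near $i\theta$, gives
$P_r(\theta)\neq0$. By Weierstrass preparation, near the origin
\[ P(x,\lambda h)=\lambda^r\cdot(\text{unit})\cdot
   \prod_{j=1}^r\bigl(h_1-\tau_j(w,\lambda)\bigr). \]

For real $w$ and $\lambda>0$ we have $\im\tau_j\leqslant0$, as $P$ has no zeros
in the wedge. The bounded function $\max_j\im\tau_j$ is plurisubharmonic in $w$,
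being the logarithm of the spectral radius of $e^{-iA}$ for the companion matrix
$A$. Restrict it to a half disc with real diameter, and compare it with the
harmonic measure of the arc. This gives $\im\tau_j\leqslant C|\im w|$ for small
complex $w$, uniformly in small $\lambda>0$.

On the fixed wedge $\im h_1>2C|\im w|$, each factor $h_1-\tau_j$ therefore has
imaginary part at least $\frac12\im h_1$. So the rescaled product of powers and
logarithms continues holomorphically to this wedge, where it is
$O((\lambda\im h_1)^{-m})$ for some $m$. A holomorphic function on the wedge that
is $O((\im h_1)^{-m})$ has a boundary value with wave front set in the dual cone
\cite[Theorems 3.1.15 and 8.1.6]{Ho}. Such functions form a Banach space, so the
estimates are uniform on bounded sets by the Banach--Steinhaus theorem. The dual
cone contains no nonzero covector $(\xi,0)$, so lemma \ref{criterion}(b) holds.
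The restriction to small $\lambda$ is harmless, as it amounts to a fixed
rescaling of $h$.
\end{proof}

\begin{corollary}
A cut local propagator of polynomial type and finite speed has a Feynman measure
if the order of vanishing of each of its polynomials is locally constant along
the diagonal, for example if they are polynomials in $y-x$. Without this
assumption it has one over a dense open subset of $M$.
\end{corollary}

\begin{proof}
Apply lemma \ref{polynomial} and theorem \ref{existence}. The order of vanishing
is upper semicontinuous with values in the non-negative integers, so it is
locally constant on a dense open subset of the diagonal.
\end{proof}

\section{Propagators without Feynman measures}\label{secwithout}

We give two cut local propagators of polynomial type, for one scalar field, that
have no Feynman measure. The first has finite speed and the second is tame.

If a Feynman measure exists, then off the diagonal
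\[ \omega_2(\varphi,\varphi)=\omega_1(\varphi)\otimes\omega_1(\varphi)
   +(g\otimes g)\Delta^F. \]
So $\Delta^F$ has an extension $v$ that is smooth on the diagonal. Integrating
$v$ against a test function of $h=y-x$ with small support then gives a function
of $x+y$ that is smooth near $0$ \cite[Theorem 8.2.12]{Ho}. The same holds for
$v-\Delta$. We contradict this using
\[ L_N(s)=\int_0^\infty\frac{t^Nw(t)}{t+s^2}\,dt
   =-(-s^2)^N\log s^2+(\text{smooth}), \]
where $w$ is a cutoff with small support that equals $1$ near $0$. This function
is not smooth at $s=0$ for any $N$.

\begin{example}
Let $M=\R$ with its usual order, put $s=x+y$, and let
\[ \Delta=\frac{\beta(s)}{h-s^2+i0}, \]
where $\beta$ is a cutoff supported in $|s|<\frac12$ and equal to $1$ near $0$.
Locality and finite speed are automatic. The wave front set lies over the
parabola $h=s^2$, and consists of positive multiples of $(-1-2s,\,1-2s)$. The
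parabola meets the diagonal only at $s=0$, so $\Delta$ is cut.

Off the diagonal $\Delta^F=-\beta(s)/(|h|+s^2)$. A distribution supported on the
diagonal is locally killed by a power of $h$. So for large even $N$ we have
$h^Nv=-|h|^N/(|h|+s^2)$ near the origin. Integrating against $w(|h|)$ gives
$-2L_N(s)$, which is a contradiction.
\end{example}

\begin{example}
Let $M=\R^2$, with coordinates $(x_0,x_1)$. Put $b=y_1^3-x_1^3$, and let
$x\leqslant y$ mean $h_0\geqslant|b|$. This is the Minkowski order transported by
a homeomorphism. Let
\[ \Delta=\frac1{(h_0-b+i0)(h_0+b+i0)}. \]
On incomparable pairs this is the symmetric function $1/(h_0^2-b^2)$, so it is
local. Its wave front set consists of non-negative combinations of
$d(h_0\pm b)$, and both polynomials $h_0\pm b$ vanish to order exactly $1$ along
the diagonal. So $\Delta$ is cut, with
$C_x=\{|q_1|\leqslant(1+3x_1^2)q_0\}$, and it is tame by lemma
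\ref{polynomial}.

Put $s=x_1+y_1$. Off the diagonal
\[ \Delta^F-\Delta=\frac{\pi i}{|b|}\,\delta(h_0-|b|),
   \qquad|b|=\tfrac14|h_1|(3s^2+h_1^2). \]
As in the previous example, for large $N$ we have
\[ h_1^{2N+2}(v-\Delta)=\frac{4\pi i\,|h_1|^{2N+1}}{3s^2+h_1^2}\,\delta(h_0-|b|) \]
near the origin. Integrate this against $w(h_1^2)$ times a cutoff in $h_0$ that
equals $1$ at the values of $|b|$ that occur. The result is
$4\pi iL_N(\sqrt3\,s)$, which is again a contradiction.
\end{example}

\end{document}
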